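\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{tool}{Proposition}
\renewcommand{\thetool}{\Alph{tool}}

\title{Global attraction of the Turok--Spergel scaling solution for the
large-$N$ sigma model in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear $O(N)$ sigma model on an expanding universe in the
large-$N$ approximation. It is a nonlocal wave equation on the unit sphere of
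$L^2(\re^3)$, with damping of order $1/t$.

In 1991 Turok and Spergel found a self-similar solution of this model. Its use
in cosmology rests on the hypothesis, supported by simulations, that the fields
forget their initial state and approach it.

We prove this hypothesis, in both the radiation and the matter era, for
compactly supported finite-energy data of \emph{any size} and with \emph{no
symmetry}. The only requirement is a nondegeneracy condition on the zero
Fourier mode. This condition is also necessary, and it holds for fields that
start at rest with a white noise spectrum at large scales.

\bigskip
\noindent{\bf Mathematics Subject Classification (MSC2020):} 35B40, 35C06,
35L70, 83F05.
\end{abstract}

\section{Introduction}

Our functions take values in a real separable Hilbert space $H$, possibly
$H=\re$. We write $|h|$ and $h\cdot h'$ for its norm and scalar product, and
reserve $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ spaces.

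We are concerned with the equation
\begin{equation}\label{eq}
u_{tt}+b(t)u_t-\Delta u=\lambda(t)u,
\qquad
\lambda(t):=\|\nabla u(t)\|^2-\|u_t(t)\|^2,
\end{equation}
for $t\geq1$ and $x\in\re^3$, with initial conditions
\begin{equation}\label{data}
u(1)=u_0,\qquad u_t(1)=u_1,\qquad \|u_0\|=1,\qquad \langle u_0,u_1\rangle=0.
\end{equation}
The coefficient $\lambda(t)$ is the Lagrange multiplier that keeps $u(t)$ on the
unit sphere of $L^2$. The model damping is $b(t)=\mu/t$, with $\mu=2$ or $\mu=4$.

This problem describes the ordering of scalar fields after a phase transition
in the early universe. Let $t$ be conformal time in a flat Friedmann universe,
and let $b$ be twice the logarithmic derivative of the scale factor. Then
$\mu=2$ is the radiation era and $\mu=4$ is the matter era. A field $\phi$ with
values in the unit sphere of $\re^N$ satisfies
\[
\phi_{tt}+b(t)\phi_t-\Delta\phi=\left(|\nabla\phi|^2-|\phi_t|^2\right)\phi .
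\]
The large-$N$ approximation of Turok and Spergel~\cite{ts} replaces the term in
parentheses, and the constraint, by their expected values. Take the stationary
Gaussian field
\[
\phi^i(t,x)=N^{-1/2}\int u(t,x-x')\cdot dW^i(x'),
\]
where $W^1,\dots,W^N$ are independent cylindrical white noises. The averaged
equation for $\phi$ is then (\ref{eq}) for the kernel $u$. Compact support of
$u$ expresses causality, since it means that $\phi$ is uncorrelated beyond a
finite distance.

The literature on the behavior as $t\to+\infty$ falls into three groups.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{The scaling solution.} If one postulates that $\lambda(t)$ is a
multiple of $t^{-2}$, the equation is solved by Bessel functions~\cite{ts}. In
physical space the solution is $t^{-3/2}\Psi(x/t)$, and its multiplier is
$\Lambda_*/t^2$, where
\begin{equation}\label{profile}
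\Psi(x):=c_\mu\left(1-|x|^2\right)_+^{(\mu-1)/2},
\qquad
\Lambda_*:=\frac{3(2\mu+1)}{4},
\end{equation}
and $c_\mu>0$ is such that $\|\Psi\|=1$. The Fourier transform of $\Psi$ is a
multiple of $|k|^{-1-\mu/2}J_{1+\mu/2}(|k|)$. This solution underlies the
large-$N$ computations of correlation functions~\cite{fb}, of microwave
background anisotropies~\cite{kd,dkm}, and of gravitational
waves~\cite{jkm,ffdg}. It should not be confused with the blow-up profile for
wave maps named after the same authors.

\item \emph{Numerical evidence.} The scaling solution agrees with lattice
simulations~\cite{ts,fhu}. Boyanovsky and de Vega~\cite{bdv} observed the
emergence of scaling in the large-$N$ linear sigma model, by numerical and
asymptotic methods.

\item \emph{Rigorous results on related equations.} Tiwari and Mohan~\cite{tm}
studied wave equations on the $L^2$ sphere with constant damping in a bounded
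domain, and proved convergence to the ground state for data close to it. Liu,
Liu and Oh~\cite{llo} justified the mean-field limit of a hyperbolic linear
sigma model. Neither work concerns self-similar behavior.
\end{enumerate}

In (A) the form of $\lambda(t)$ is an assumption, motivated by dimensional
analysis (see \cite[(2.4)]{ffdg} and \cite[(37)]{fb}). The problem is to decide
whether the Cauchy problem really selects it. We know of no proof of this, even
for data close to the scaling solution.

In this paper we give an affirmative answer for $\mu=2$ and $\mu=4$. We
characterize the compactly supported data that are attracted by the scaling
solution, in terms of the zero Fourier mode alone. For all these data we prove
that $u(t)$ and $t^2\lambda(t)$ converge with a power rate, and we find the
asymptotics of the energy.

Three ingredients of the proof have precedents. Ghisi and
Gobbino~\cite[Proposition~3.1]{gg} control the nonlocal coefficient of a
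dissipative Kirchhoff equation through two-sided bounds on the component of
lowest frequency; here that component is the zero mode. Our monotone quantity
(\ref{def:I}) is, for $b=0$, one of Uhlenbeck's first integrals of the Neumann
problem (see~\cite{moser}). Energies in similarity variables inside a light
cone are a standard tool since Antonini and Merle~\cite{am}. The main new step
is a minimum principle which forces every nondegenerate solution into an
explicit region, where a corrected similarity energy decreases.

Section~\ref{sec:main} contains the results, and section~\ref{sec:heur} an
informal account of the mechanism. The proofs occupy section~\ref{sec:proofs}.

\section{Statements}

\subsection{Notation and statements}\label{sec:main}

We fix $\mu\in\{2,4\}$ and a positive function $b\in C^1([1,+\infty))$ with
\begin{equation}\label{hp:b}
b(t)=\frac{\mu}{t}+O(t^{-2}),\qquad b'(t)=-\frac{\mu}{t^2}+O(t^{-3}).
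\end{equation}
This includes a universe containing both radiation and matter, for which
$b(t)=2/t+2/(t+T)$ with $T>0$. We call $(u_0,u_1)$ \emph{admissible} if it
belongs to $H^1(\re^3;H)\times L^2(\re^3;H)$, has compact support, and
satisfies the constraints in (\ref{data}).

Admissible data generate a unique global solution in $C^0(H^1)\cap C^1(L^2)$.
Indeed, the nonlinearity is locally Lipschitz in $H^1\times L^2$. The function
$w=\|u\|^2-1$ solves $w''+bw'=2\lambda w$ with zero data, so $\|u(t)\|=1$. It
follows that the energy
\[
E(t):=\|u_t(t)\|^2+\|\nabla u(t)\|^2
\]
satisfies $E'=-2b\|u_t\|^2\leq0$, which excludes blow-up. Once $\lambda$ is
regarded as given the equation is linear, so supports spread with speed at most
one.

The \emph{zero mode} of the solution is
\[
z(t):=\int_{\re^3}u(t,x)\,dx\in H .
\]
We say that the solution is \emph{nondegenerate} if
\begin{equation}\label{hp:nd}
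\int_1^{+\infty}t^{2\mu-1}|z(t)|^2\,dt=+\infty .
\end{equation}
This only excludes a fast decay of $z$. For the scaling solution, $z$ grows like
$t^{3/2}$.

\begin{thm}[Convergence to the scaling solution]\label{thm:main}
Let $\mu\in\{2,4\}$, let $b$ satisfy (\ref{hp:b}), and let $u$ be a
nondegenerate solution with admissible data. Then there exist a unit vector
$\ee\in H$ and positive constants $C$, $\delta$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Profile)} For every $t\geq1$,
\[
\left\|u(t)-t^{-3/2}\Psi(\cdot/t)\,\ee\right\|\leq Ct^{-\delta}.
\]
\item \emph{(Multiplier)} For every $t\geq1$,
\[
\left|t^2\lambda(t)-\Lambda_*\right|\leq Ct^{-\delta}.
\]
\item \emph{(Energy)} As $t\to+\infty$ we have
$t^2E(t)=\frac{15}{2}\log t+O(1)$ if $\mu=2$, and $t^2E(t)\to\frac{27}{2}$ if
$\mu=4$.
\end{enumerate}
\end{thm}

The second result shows that (\ref{hp:nd}) cannot be weakened, and gives
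criteria for it in terms of the data.

\begin{thm}[Optimality and validity of the assumption]\label{thm:nd}
Let $\mu$ and $b$ be as above, and let $u$ be a solution with admissible data.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $\|u(t)-t^{-3/2}\Psi(\cdot/t)\ee\|\to0$ for some unit vector $\ee$,
then $u$ is nondegenerate.
\item The solution is nondegenerate if $u_1=0$ and $\int u_0\neq0$. It is also
nondegenerate if $\int u_0$ and $\int u_1$ are linearly independent in $H$.
\item Among admissible data supported in a fixed ball, nondegeneracy is an open
condition in $H^1\times L^2$.
\end{enumerate}
\end{thm}

\begin{rmk}\upshape
The condition $\int u_0\neq0$ says that the initial power spectrum
$|\widehat{u}_0(k)|^2$ has a positive limit at $k=0$. This is the white noise
assumption of~\cite{ts}. The correlation function of $\phi$ is
$\mathcal C(t,t',x)=\langle u(t,\cdot+x),u(t')\rangle$. By statement~(1) of
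Theorem~\ref{thm:main} and the Cauchy--Schwarz inequality,
\[
\left|\mathcal C(t,qt,tx)-q^{-3/2}\int\Psi(x+x')\Psi(x'/q)\,dx'\right|
\leq Ct^{-\delta},
\]
uniformly for $x\in\re^3$ and $q\geq1$. This is the dynamic scaling hypothesis
in the form stated in~\cite{fb}.
\end{rmk}

\begin{rmk}\upshape
For $\mu=2$ the profile $\Psi$ is not in $H^1$. Accordingly, the two terms in the
definition of $t^2\lambda(t)$ diverge logarithmically, while their difference
converges.
\end{rmk}

\begin{rmk}\upshape
The proof uses explicit constants, which we verify only for the two
cosmological values of $\mu$. It also uses the compact support, so it does not
cover data with a sharp cutoff in Fourier space. We make no claim about the
optimal $\delta$, or about finite $N$.
\end{rmk}

\subsection{Heuristics}\label{sec:heur}

Suppose that $b=\mu/t$ and $\lambda=\Lambda/t^2$. Then $z$ solves an Euler
equation, and grows like $t^\kappa$ with $\kappa(\kappa-1+\mu)=\Lambda$. The
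modes with $|k|\lesssim1/t$ follow the zero mode, while the others oscillate and
are damped. Hence $\|u\|^2$ is of the order of $|z|^2/t^3$. The constraint
requires $\kappa=3/2$, which gives $\Lambda=\Lambda_*$.

This suggests studying a quantity $n$ proportional to $|z|^2/t^3$. Finite speed
of propagation bounds it from above, and we normalize it so that $n\leq1$. The
difficulty is the bound from below, since there are solutions with $z\equiv0$.

If $n$ stays small, the solution lives on wavelengths much shorter than $t$.
Such waves tend to equipartition, and then the constraint makes the zero mode
grow faster than $t^{3/2}$. We quantify this feedback and obtain that
eventually $n\geq3/4$ for $\mu=2$, and $n\geq5/9$ for $\mu=4$. The values for
the scaling solution are about $0.867$ and $0.569$. These bounds are close
enough to the truth for an energy argument to conclude.

\section{Proofs}\label{sec:proofs}

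The letters $c$ and $C$ denote positive constants that may depend on the
solution. We set $B(t):=\exp\int_1^tb$. By (\ref{hp:b}), $B(t)$ is comparable to
$t^\mu$ and $b(t)$ is comparable to $1/t$.

\subsection{Classical tools}

Let $\HH:=L^2(S^2;H)$, with the normalized measure on the sphere. We identify
$H$ with the constant functions, and use $|\cdot|$ and the dot also in $\HH$.
The first statement follows from the Fourier slice formula and Plancherel's
theorem (see~\cite[Chapter~I]{helgason}).

\begin{tool}[Radon transform]\label{radon}
For compactly supported $w\in L^2(\re^3;H)$, let $\mathcal Tw(r)\in\HH$ be the
function $\nu\mapsto(2\pi)^{-1/2}\int_{x\cdot\nu=r}w$. Then
$\mathcal T\Delta=\partial_r^2\mathcal T$, and
\[
\|\partial_r\mathcal Tw\|=\|w\|,\qquad
\|\partial_r^2\mathcal Tw\|=\|\nabla w\|,\qquad
\int_\re\mathcal Tw\,dr=(2\pi)^{-1/2}\int_{\re^3}w .
\]
If $w$ vanishes for $|x|>r_0$, then $\mathcal Tw$ vanishes for $|r|>r_0$.
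\end{tool}

Let $P_j$ be the Legendre polynomials, normalized in $L^2(-1,1)$. For a function
$W:(-1,1)\to\HH$ we set $W_j:=\int P_jW\,dy$.

\begin{tool}[Legendre polynomials]\label{legendre}
Let $c_j:=(4j^2-1)^{-1/2}$ for $j\geq1$. Omitting terms with index $-1$, we have
\[
P_j=c_{j+1}P_{j+1}'-c_jP_{j-1}',\qquad
yP_j=(j+1)c_{j+1}P_{j+1}+jc_jP_{j-1}.
\]
Every bounded $W\in H^1_{loc}(-1,1)$ satisfies
\begin{equation}\label{bessel}
\int_{-1}^1(1-y^2)|W_y|^2\,dy\geq\sum_jj(j+1)|W_j|^2 .
\end{equation}
\end{tool}

Here (\ref{bessel}) is Bessel's inequality for the $P_j'$, which are orthogonal
with respect to the weight $1-y^2$.

\subsection{Preliminary estimates}

Let $v:=\mathcal Tu$. It belongs to $C^0(H^2)\cap C^1(H^1)\cap C^2(L^2)$, has
compact support in $r$, and satisfies
\begin{equation}\label{eq:v}
v_{tt}+bv_t-v_{rr}=\lambda v,\qquad\|v_r\|=1 .
\end{equation}
The moments $\int v\,dr=(2\pi)^{-1/2}z$ and $\int rv\,dr$ both solve
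\begin{equation}\label{ode}
\psi''+b\psi'=\lambda\psi .
\end{equation}
For every real solution $\psi$ of (\ref{ode}) we define
\begin{equation}\label{def:I}
I_\psi:=\psi^2-\|\psi'v-\psi v_t\|^2 .
\end{equation}

\begin{lemma}\label{lem:I}
We have $I_\psi'=2b(\psi^2-I_\psi)\geq0$. Moreover, $I_\psi$ is positive at some
time if and only if $\int_1^{+\infty}t^{2\mu-1}\psi^2\,dt=+\infty$.
\end{lemma}

\paragraph{\emph{\textmd{Proof}}}
The function $w:=\psi'v-\psi v_t$ satisfies $w_t=-bw-\psi v_{rr}$. Since
$\|v_r\|=1$, we have $\langle v_r,w_r\rangle=\psi'$. Hence
$(\|w\|^2)'=-2b\|w\|^2+2\psi\psi'$, which is the required identity.

The identity can be written as $(B^2I_\psi)'=2bB^2\psi^2$. So $I_\psi$ becomes
positive if the integral diverges. Conversely, if $I_\psi(t_0)>0$, then
$\psi^2\geq I_\psi(t_0)$ for all $t\geq t_0$.\qed

\begin{lemma}\label{lem:phi}
Assume (\ref{hp:nd}). There is a unit vector $\ee\in H$ such that the function
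$\varphi:=\sqrt{3/2}\;\ee\cdot\int v\,dr$ satisfies, for large $t$,
\[
\varphi>0,\qquad I_\varphi>0,\qquad
\sqrt{\tfrac32}\int v\,dr=\varphi\left(\ee+O(t^{-1})\right),\qquad
\int rv\,dr=O(\varphi).
\]
\end{lemma}

\paragraph{\emph{\textmd{Proof}}}
The vector $z(t)$ stays in the span of $z(1)$ and $z'(1)$. Thus there is
$h\in H$ such that $\psi:=h\cdot z$ has divergent integral in Lemma~\ref{lem:I}.
Changing the sign of $h$ if necessary, we have $\psi\geq c$ for large $t$.

If $w$ is any $\HH$-valued solution of (\ref{ode}), then $B\psi^2(w/\psi)'$ is
constant. Since $\mu\geq2$, it follows that $w/\psi=w_\infty+O(t^{-1})$. For
$w=z$ we have $h\cdot z_\infty=1$, and we take $\ee:=z_\infty/|z_\infty|$. Then
$\varphi/\psi$ has a positive limit, which gives all the claims. The positivity
of $I_\varphi$ follows from Lemma~\ref{lem:I}.\qed

\medskip
From now until the end of section~\ref{sec:proofmain} we assume (\ref{hp:nd}),
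and we consider only large times. We choose $R$ such that $v(t)$ is supported in
$|r|\leq t+R-1$, and introduce the similarity variables
\[
\tau:=t+R,\qquad s:=\log\tau,\qquad y:=r/\tau,\qquad\beta(s):=\tau b(t).
\]
An upper dot denotes $\partial_s$. By (\ref{hp:b}), after increasing $R$ we have
\begin{equation}\label{beta}
\mu\leq\beta\leq\mu+C\tau^{-1},\qquad|\dot\beta|\leq C\tau^{-1}.
\end{equation}
Let $f:=(\varphi'/\varphi)v-v_t$, and define $V$, $F$, $U$, $G$ by
\[
v=\tau^{1/2}V(s,y),\qquad f=\tau^{-1/2}F(s,y),\qquad U:=-V_y,\qquad
G:=yV_y+(\mu+1)V .
\]
These functions have compact support in $(-1,1)$, and $\|U\|=1$. We shall use
the scalar quantities
\[
n:=\frac{\varphi^2}{\tau^3},\qquad\theta:=1-\|F\|^2,\qquad
\Theta:=n\theta=\frac{I_\varphi}{\tau^3},\qquad m:=\langle F,G\rangle,
\]
\[
L:=-\sqrt{\frac{n}{15}}\;F_2\cdot\ee,\qquad
M:=\sqrt{\frac{3}{2n}}\;\ee\cdot\int y^2V\,dy .
\]
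We have $U_j=\int P_j'V\,dy$, so $U_0=0$ and $U_1\cdot\ee=\sqrt n$. Therefore
$0<\Theta\leq n\leq1$ and $\|F\|<1$, and $m$ and $L$ are bounded. From
Lemma~\ref{lem:phi} and the definition of $f$ we also get
\begin{equation}\label{low}
U_1=\sqrt n\,\ee+O(\tau^{-1}),\qquad U_2=O(\tau^{-1}),\qquad F_0\cdot\ee=0 .
\end{equation}

\begin{lemma}\label{lem:ode}
The following equations hold:
\begin{align}
\dot\Theta&=2\beta(n-\Theta)-3\Theta,\label{e:Theta}\\
\dot m&=1+\left(\mu+\tfrac12\right)\theta-(\beta+1)m,\label{e:m}\\
\dot L&=n-(\beta+4)L,\label{e:L}\\
\dot M&=2L/n-2M.\label{e:M}
\end{align}
\end{lemma}

\paragraph{\emph{\textmd{Proof}}}
Equation (\ref{e:Theta}) restates Lemma~\ref{lem:I}. From (\ref{eq:v}) and
(\ref{ode}) we have
\begin{equation}\label{system}
v_t=\frac{\varphi'}{\varphi}v-f,\qquad
f_t=-\Big(\frac{\varphi'}{\varphi}+b\Big)f-v_{rr}.
\end{equation}
Integrating by parts in $r$, we find
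\[
\langle v,f\rangle'+b\langle v,f\rangle=1-\|f\|^2=\theta,\qquad
\langle rv_r,f\rangle'+b\langle rv_r,f\rangle=\frac{1+\|f\|^2}{2}
=1-\frac\theta2 .
\]
Since $\tau m=\langle rv_r+(\mu+1)v,f\rangle$, this gives (\ref{e:m}).

Next, $P_2=\sqrt{5/8}\,(3y^2-1)$ and $F_0\cdot\ee=0$, so that
\[
\tau^4L=-\sqrt{\tfrac38}\,\varphi\;\ee\cdot\int r^2f\,dr,\qquad
\tau^2M=\sqrt{\tfrac32}\,\varphi^{-1}\,\ee\cdot\int r^2v\,dr .
\]
By (\ref{system}), $(\tau^4L)'+b\tau^4L=\varphi^2$ and
$(\tau^2M)'=2\tau^4L/\varphi^2$. These are (\ref{e:L}) and (\ref{e:M}).\qed

\medskip
The support condition gives one more relation between these quantities.

\begin{lemma}\label{lem:geom}
We have
\begin{align}
m&\leq1-\theta+\frac14+\frac n6+O(\tau^{-1})&&\text{if }\mu=2,\label{geom2}\\
m&\leq1-\theta+\frac92L+\frac5{32}n+\frac{57}{140}(1-n)+O(\tau^{-1})
&&\text{if }\mu=4.\label{geom4}
\end{align}
\end{lemma}

\paragraph{\emph{\textmd{Proof}}}
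Proposition~\ref{legendre} gives
\[
V_j=c_{j+1}U_{j+1}-c_jU_{j-1},\qquad
G_j=(\mu-j)c_{j+1}U_{j+1}-(\mu+j+1)c_jU_{j-1}.
\]
In particular $F_0\cdot G_0=O(\tau^{-1})$, by (\ref{low}). An integration by
parts, the identity $\|V_y\|=1$, and (\ref{bessel}) show that
\begin{equation}\label{G}
\|G\|^2=\|yV_y\|^2+\mu(\mu+1)\|V\|^2
\leq1+\sum_{j<\mu}\big(\mu(\mu+1)-j(j+1)\big)|V_j|^2 .
\end{equation}

Let $\mu=2$. Then (\ref{G}) yields
$\|G\|^2-|G_0|^2\leq1+\frac23|U_1|^2+\frac4{15}|U_2|^2$. We obtain (\ref{geom2})
from (\ref{low}) and
\[
m\leq F_0\cdot G_0+\|F\|^2+\tfrac14\left(\|G\|^2-|G_0|^2\right).
\]

Let $\mu=4$. Now $V_0=U_1/\sqrt3$ and $G_0=4V_0$, while
\[
V_2=\frac{U_3}{\sqrt{35}}-\frac{U_1}{\sqrt{15}},\qquad
G_2=\frac{2U_3}{\sqrt{35}}-\frac{7U_1}{\sqrt{15}} .
\]
Hence $20|V_0|^2+14|V_2|^2-|G_0|^2-|G_2|^2=-|U_1|^2+\frac27|U_3|^2$. Moreover
$V_1=O(\tau^{-1})$ and $V_3=U_4/\sqrt{63}+O(\tau^{-1})$. Since
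$|U_3|^2+|U_4|^2\leq1-n$, from (\ref{G}) we deduce
\begin{align*}
\|G\|^2-|G_0|^2-|G_2|^2
&\leq1-n+\tfrac27|U_3|^2+\tfrac8{63}|U_4|^2+O(\tau^{-1})\\
&\leq\tfrac97(1-n)+O(\tau^{-1}).
\end{align*}
Therefore
\[
\sum_{j\neq0,2}F_j\cdot G_j\leq\|F\|^2-|F_2|^2+\frac9{28}(1-n)+O(\tau^{-1}).
\]
On the other hand,
\[
F_2\cdot G_2=7L+\frac{2}{\sqrt{35}}F_2\cdot U_3+O(\tau^{-1})
\leq7L+\frac13|F_2|^2+\frac3{35}(1-n)+O(\tau^{-1}).
\]
We add these two estimates and use
$\frac23|F_2|^2\geq10L^2/n\geq\frac52L-\frac5{32}n$. The result is
(\ref{geom4}).\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

The first two steps confine the solution to an explicit region. The third
constructs a Lyapunov functional in that region, and the fourth derives the
three statements.

\subsubsection{Lower bound for the zero mode}

Let $n_0:=3/4$ if $\mu=2$, and $n_0:=5/9$ if $\mu=4$. We prove that
\begin{equation}\label{lower}
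n(s)\geq n_0\qquad\text{for all large }s .
\end{equation}
We use the constants
\[
\theta_*:=\frac{2\mu}{2\mu+3},\qquad
m_*:=\frac{1+(\mu+\frac12)\theta_*}{\mu+1},\qquad
k:=\frac{(\mu+\frac12)\theta_*^2}{2\mu}.
\]
The triple $(\theta_*,m_*,k)$ equals $(\frac47,\frac{17}{21},\frac{10}{49})$ for
$\mu=2$, and $(\frac8{11},\frac{47}{55},\frac{36}{121})$ for $\mu=4$.

\paragraph{\textmd{\emph{A minimum principle}}}
We claim that there exist $\varepsilon\in(0,1)$ and $S>0$ such that, for every
large $s$,
\begin{equation}\label{alt}
n(s)>n_0\qquad\text{or}\qquad
\min_{[s-S,s]}\Theta<(1-\varepsilon)\theta_*n(s).
\end{equation}
Suppose not. Then for all large integers $i$ there are $s_i\geq2i$ such that
$n_i:=n(s_i)\leq n_0$ and
\[
\Theta\geq\Theta_i:=(1-1/i)\theta_*n_i\qquad\text{in }[s_i-i,s_i].
\]
In particular $d_i:=\theta(s_i)-\theta_*\geq-1/i$. On this interval the function
$h:=\log(\Theta/\Theta_i)$ is nonnegative, and $h(s_i)\leq d_i/\theta_*+o(1)$.

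By (\ref{e:Theta}) and (\ref{beta}) we have
$\dot h\geq2\mu(1/\theta-1/\theta_*)$. Hence
\[
\theta\geq2\theta_*-\frac{\theta_*^2}{\theta}
\geq\theta_*-\frac{\theta_*^2}{2\mu}\dot h .
\]
Inserting this in (\ref{e:m}), we obtain
\[
\Big(\frac{d}{ds}+\mu+1\Big)(m-m_*+kh)\geq(\mu+1)kh-C\tau^{-1}.
\]
At the left endpoint, $m-m_*+kh$ is bounded from below independently of $i$.
Integration therefore gives
\begin{equation}\label{mlow}
m(s_i)\geq m_*-\frac{k}{\theta_*}d_i+(\mu+1)kJ_i-o(1),
\end{equation}
where
\[
J_i:=\int_{s_i-i}^{s_i}e^{-(\mu+1)(s_i-s)}h(s)\,ds\geq0 .
\]

If $\mu=2$, then (\ref{mlow}) and (\ref{geom2}) imply
\[
\frac{17}{21}+\frac9{14}d_i\leq\frac37+\frac14+\frac{n_i}6+o(1)
\leq\frac{45}{56}+o(1).
\]
This is impossible, because $d_i\geq-1/i$ and $17/21>45/56$.

If $\mu=4$, we also need to estimate $L$. By (\ref{e:Theta}) and (\ref{e:L}),
\[
\Big(\frac d{ds}+8\Big)(8L-\Theta)=3\Theta+O(\tau^{-1}).
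\]
Since $\dot\Theta\leq8-11\Theta+O(\tau^{-1})$, eventually $\Theta\leq3/4$. Thus
$\Theta\leq\Theta_i+\Theta h\leq\theta_*n_i+\frac34h$ in $[s_i-i,s_i]$.
Integrating, and recalling that $\frac{11}8\theta_*=1$, we find
\begin{align*}
8L(s_i)&\leq n_i(\theta_*+d_i)+\tfrac38\theta_*n_i+\tfrac94J_i+o(1)\\
&=n_i+n_id_i+\tfrac94J_i+o(1).
\end{align*}
Combining this with (\ref{mlow}) and (\ref{geom4}), we arrive at
\[
\frac{47}{55}+\Big(\frac{13}{22}-\frac9{16}n_i\Big)d_i
+\Big(\frac{180}{121}-\frac{81}{64}\Big)J_i
\leq\frac3{11}+\frac{23}{32}n_i+\frac{57}{140}(1-n_i)+o(1).
\]
The coefficients of $d_i$ and $J_i$ are positive and bounded. For $n_i\leq5/9$
the right-hand side is at most $0.853+o(1)$, whereas $47/55>0.854$. This
contradiction proves (\ref{alt}).

\paragraph{\textmd{\emph{Proof of estimate (\ref{lower})}}}
From (\ref{e:Theta}) and (\ref{beta}) we have
\begin{equation}\label{super}
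\dot\Theta\geq(2\mu+3)(\theta_*n-\Theta).
\end{equation}
Let (\ref{alt}) hold for $s\geq\bar s$. Choose $c>0$ smaller than both
$\theta_*n_0$ and $\min_{[\bar s-S,\bar s]}\Theta$. At a first time $s>\bar s$
with $\Theta(s)=c$, (\ref{alt}) would give $\theta_*n(s)>c$. Then
$\dot\Theta(s)>0$ by (\ref{super}), which is absurd. So
$\Theta_-:=\liminf_{s\to+\infty}\Theta$ is positive.

Using (\ref{super}) and (\ref{alt}) once more,
\[
\Theta_-\geq\theta_*\liminf_{s\to+\infty}n
\geq\min\Big\{\theta_*n_0,\frac{\Theta_-}{1-\varepsilon}\Big\}.
\]
It follows that $\Theta_-\geq\theta_*n_0$. For large $s$ the second alternative
in (\ref{alt}) now also forces $n(s)>n_0$. This proves (\ref{lower}).

\subsubsection{Position on the sphere}

Let $g:=\mu-1$. The image of $\Psi\ee$ under $-\partial_r\mathcal T$ is the
function $U_*$ of unit norm which is a positive multiple of
$y(1-y^2)^{g/2}\ee$. We write
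\[
U=\cos\alpha\,P_1\ee+\sin\alpha\,\omega,\qquad
U_*=\cos\alpha_*\,P_1\ee+\sin\alpha_*\,\omega_*,
\]
where $\omega$ and $\omega_*$ have unit norm and are orthogonal to $P_1\ee$.
Here $\cos^2\alpha=n$, and $0<\alpha<\pi/2$ because $U$ vanishes near $\pm1$.
Direct integration gives
\[
n_*:=\cos^2\alpha_*=\frac{45\pi^2}{512}\quad\text{if }\mu=2,\qquad
n_*=\frac{945\pi^2}{16384}\quad\text{if }\mu=4 .
\]
In both cases $n_*>n_0$.

We show that, if $\mu=4$, then for large $s$
\begin{equation}\label{angle}
\|\omega-\omega_*\|^2\leq4/3 .
\end{equation}
By (\ref{e:Theta}) and (\ref{e:L}),
\[
\Big(\frac d{ds}+8\Big)(\Theta-5L)=3(n-\Theta)+O(\tau^{-1})\geq-C\tau^{-1},
\]
so that $5L\leq\Theta+o(1)$. Moreover $n-\Theta=n\|F\|^2\geq15L^2$. Thus the
ratio $l:=L/n$ satisfies $5l+\frac{25}3l^2\leq1+o(1)$, by (\ref{lower}). It
follows that $\limsup l<0.16$, and (\ref{e:M}) gives $M\leq0.16$ eventually.

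Since $P_3'=\sqrt{63/8}\,(5y^2-1)$, we have
$U_3\cdot\ee=\frac{\sqrt{21}}2\sqrt n\,(5M-1)$. Therefore
\[
\langle\omega,-P_3\ee\rangle
=\frac{\sqrt{21}}2(1-5M)\sqrt{\frac n{1-n}}
\geq\frac{\sqrt{105}}{20}>\cos60^\circ .
\]
The same formula applies to $U_*$, with $M=1/8$ and $n=n_*>0.569$. It gives
\[
\langle\omega_*,-P_3\ee\rangle
=\Big(\frac{189}{256}\cdot\frac{n_*}{1-n_*}\Big)^{1/2}
>\sqrt{0.97}>\cos10^\circ .
\]
So the angle between $\omega$ and $\omega_*$ is less than $70^\circ$. As
$\cos70^\circ>1/3$, this proves (\ref{angle}).

For both values of $\mu$ we set
\[
\sigma:=\sin\alpha,\qquad\sigma_*:=\sin\alpha_*,\qquad\rho:=\tan\alpha,\qquad
X:=\sigma\sigma_*\|\omega-\omega_*\|^2 .
\]
For $\mu=2$ we simply use $\|\omega-\omega_*\|\leq2$. Then (\ref{lower}) and
(\ref{angle}) give the following \emph{upper} bounds for large $s$:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 &1/n&\rho^2&\sigma&\sigma_*&\sin(\alpha-\alpha_*)&X\\ \hline
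\mu=2&4/3&1/3&1/2&0.365&0.151&0.73\\
\mu=4&9/5&4/5&2/3&0.657&0.014&0.584
\end{array}
\end{equation}

\subsubsection{The Lyapunov functional}

Let $D:=y\partial_y+\frac12$, which is antisymmetric on compactly supported
functions. Let $\mathcal L:=-\partial_y(1-y^2)\partial_y-2$, and let
\[
Q(W,W'):=\int(1-y^2)\,W_y\cdot W'_y\,dy-2\langle W,W'\rangle,\qquad
Q(W):=Q(W,W).
\]
We set $\Lambda:=\tau^2\lambda$, $\Gamma:=\Lambda-\Lambda_*$ and $Q_*:=3g/2$, so
that $\Lambda_*=\frac94+Q_*$. Since $-v_r=\tau^{-1/2}U$, equation (\ref{eq:v})
becomes
\begin{equation}\label{eq:U}
\ddot U-2D\dot U+\mathcal LU+\tfrac94U+(\beta-1)(\dot U-DU)=\Lambda U .
\end{equation}
A direct computation shows that
\begin{equation}\label{eq:U*}
\mathcal LU_*=Q_*U_*+gDU_*\quad\text{in }(-1,1),\qquad Q(U_*)=Q_* .
\end{equation}

We introduce
\[
\xi:=U-U_*,\qquad a:=\langle U,U_*\rangle,\qquad
A:=1-a=\tfrac12\|\xi\|^2,\qquad p:=\langle U,DU_*\rangle,
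\]
\[
\eta:=\frac{\dot n}{2n}=-\rho\dot\alpha,\qquad
K:=\|\dot U\|^2+Q(U)-Q_*,
\]
\[
\mathcal N:=\|\dot U\|^2+\|\xi\|^2+\int(1-y^2)|\xi_y|^2\,dy .
\]
All pairings with $U_*$ are legitimate, because $U_*$ is smooth on the support
of $U$. By (\ref{eq:U*}) we have $gp=Q(U,U_*)-Q_*a$. Consequently
\begin{equation}\label{Z}
Z:=K-2gp=\|\dot U\|^2+Q(\xi)-Q_*\|\xi\|^2 .
\end{equation}
We also note that
\[
\|\dot U\|^2=\dot\alpha^2+\sigma^2\|\dot\omega\|^2,\qquad
|\eta|\leq\|\dot U\|,\qquad
|\dot a|=|\langle\dot U,\xi\rangle|\leq\|\dot U\|\,\|\xi\|,
\]
and that $|K|+|p|\leq C(1+\mathcal N)$. The symbol $\RR$ will denote any term
with $|\RR|\leq C\tau^{-1}(1+\mathcal N)$.

\paragraph{\textmd{\emph{Three identities}}}
The definition of $\lambda$ reads $\Lambda=\|U_y\|^2-\|\dot U-DU\|^2$. Since
$\|DU\|^2=\|yU_y\|^2-\frac14$, this is equivalent to
\begin{equation}\label{Gamma}
\Gamma=K-2\langle\dot U-DU,\dot U\rangle .
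\end{equation}
Pairing (\ref{eq:U}) with $2\dot U$, we obtain
$\dot K=-2(\beta-1)\langle\dot U-DU,\dot U\rangle=(\beta-1)(\Gamma-K)$. For
energy solutions this is justified by mollifying in $r$, which commutes with the
linear equation for $v$. The terms of order zero give a multiple of the
derivative of $\|U\|^2$, which vanishes in the limit. By (\ref{beta}), the
function $\widetilde K:=gK/(\beta-1)=K+\RR$ satisfies
\begin{equation}\label{id1}
\frac{d}{ds}\widetilde K=g(\Gamma-K)+\RR .
\end{equation}
Pairing (\ref{eq:U}) with $U_*$, and using (\ref{eq:U*}), we obtain
\begin{equation}\label{id2}
\Big(\frac d{ds}+g\Big)(\dot a+2p)=\Gamma a+\RR .
\end{equation}
Finally, $\varphi$ solves (\ref{ode}) and $\dot\varphi/\varphi=\frac32+\eta$.
Hence
\begin{equation}\label{id3}
\Gamma=\dot\eta+\eta^2+(\mu+2)\eta+\RR .
\end{equation}

\paragraph{\textmd{\emph{Definition of the functional}}}
We have $A=1-\cos(\alpha-\alpha_*)+X/2$. Therefore
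\[
\eta A=\frac{d}{ds}\Phi(\alpha)+\frac{\eta X}{2},\qquad
\Phi(\alpha):=-\int_{\alpha_*}^\alpha
\big(1-\cos(\zeta-\alpha_*)\big)\tan\zeta\,d\zeta .
\]
We define
\[
\YY:=\widetilde K-g(\dot a+2p)+g^2A-g\eta A-g(\mu+2)\Phi(\alpha).
\]
From (\ref{id1}), (\ref{id2}) and $\dot A=-\dot a$ we get
\[
\dot\YY=g\Big[\Gamma A-Z-\frac d{ds}(\eta A)
-(\mu+2)\frac d{ds}\Phi(\alpha)\Big]+\RR .
\]
Substituting (\ref{id3}), we conclude that
\begin{equation}\label{dY}
\dot\YY=-g\DD+\RR,\qquad
\DD:=Z-\eta\dot a-\eta^2A-\frac{\mu+2}2\,\eta X .
\end{equation}
Since $|\Phi(\alpha)|\leq C\|\xi\|^2$, we have
$|\YY-Z|\leq C\|\xi\|(\|\dot U\|+\|\xi\|)+|\RR|$. Thus, for large $s$,
\begin{equation}\label{Ysize}
\tfrac12\mathcal N-C\|\xi\|^2-C\tau^{-1}\leq\YY\leq C\mathcal N+C\tau^{-1}.
\end{equation}

\paragraph{\textmd{\emph{Estimate of the dissipation}}}
We prove that
\begin{equation}\label{Dlow}
\DD\geq c\,\mathcal N-C\tau^{-2}.
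\end{equation}

Consider first the potential part of $Z$. The component of $\xi$ orthogonal to
$P_1\ee$ has squared norm $X+(\sigma-\sigma_*)^2$. We have $\xi_0=0$. By
(\ref{low}), $\xi_2$ and the part of $\xi_1$ orthogonal to $\ee$ are
$O(\tau^{-1})$. Since $j(j+1)-2\geq10$ for $j\geq3$, (\ref{bessel}) gives
\[
Q(\xi)\geq10\left[X+(\sigma-\sigma_*)^2\right]-C\tau^{-2}.
\]
Moreover
$|\cos\alpha-\cos\alpha_*|=|\sigma-\sigma_*|\tan\frac{\alpha+\alpha_*}2$, and
both $n$ and $n_*$ are at least $n_0$. Hence
\begin{equation}\label{xi}
\|\xi\|^2\leq X+(\sigma-\sigma_*)^2/n_0 .
\end{equation}
In both cases $Q_*/n_0\leq8.1$, so that
\begin{equation}\label{pot}
Q(\xi)-Q_*\|\xi\|^2\geq(10-Q_*)X+(\sigma-\sigma_*)^2-C\tau^{-2}.
\end{equation}

Now differentiate
$a=\cos\alpha\cos\alpha_*+\sigma\sigma_*\langle\omega,\omega_*\rangle$. Using
$\eta=-\rho\dot\alpha$ and $1+\rho^2=1/n$, we find
\[
\eta\dot a+\eta^2A=\Big(q+\frac X{2n}\Big)\dot\alpha^2
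-\rho\dot\alpha\,\sigma\sigma_*\langle\dot\omega,\omega_*\rangle,
\]
where
\[
q:=\rho\sin(\alpha-\alpha_*)+\rho^2\big(1-\cos(\alpha-\alpha_*)\big).
\]
As $\rho\leq1$, we have $q\leq2\rho\max\{\sin(\alpha-\alpha_*),0\}$. Young's
inequality gives
\begin{equation}\label{kin}
\eta\dot a+\eta^2A\leq
\Big(q+\frac X{2n}+\frac{\rho^2\sigma_*^2}2\Big)\dot\alpha^2
+\frac12\sigma^2\|\dot\omega\|^2 .
\end{equation}
By (\ref{table}), the coefficient of $\dot\alpha^2$ is at most
$0.175+0.487+0.023$ if $\mu=2$, and at most $0.026+0.526+0.173$ if $\mu=4$. Both
sums are less than $0.73$.

For the last term of $\DD$ we have
\begin{equation}\label{cross}
\frac{\mu+2}2|\eta|X\leq\frac14\dot\alpha^2+\frac{(\mu+2)^2}4\rho^2X^2
\leq\frac14\dot\alpha^2+(9-Q_*)X .
\end{equation}
Indeed, by (\ref{table}), $\frac14(\mu+2)^2\rho^2X$ is at most $0.98<7.5$ if
$\mu=2$, and at most $4.21<4.5$ if $\mu=4$.

Adding up (\ref{pot}), (\ref{kin}) and (\ref{cross}), we obtain
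\[
\DD\geq0.02\,\dot\alpha^2+\tfrac12\sigma^2\|\dot\omega\|^2
+X+(\sigma-\sigma_*)^2-C\tau^{-2}.
\]
By (\ref{xi}), this implies $\DD\geq c(\|\dot U\|^2+\|\xi\|^2)-C\tau^{-2}$. On
the other hand, the definition of $\DD$ shows that
$\DD\geq\mathcal N-C(\|\dot U\|^2+\|\xi\|^2)$. A suitable convex combination of
the last two inequalities is (\ref{Dlow}).

\subsubsection{Conclusion}

By (\ref{dY}) and (\ref{Dlow}), for large $s$ we have
\begin{equation}\label{final}
\dot\YY\leq-c\,\mathcal N+Ce^{-s}.
\end{equation}
Together with the upper bound in (\ref{Ysize}), this gives
$\YY\leq Ce^{-\delta_1s}$ for some $\delta_1\in(0,1)$.

The lower bound in (\ref{Ysize}) shows that $\YY$ is bounded from below, so
$\mathcal N$ is integrable by (\ref{final}). Hence there is a sequence of times
tending to $+\infty$ along which $\mathcal N\to0$, and therefore $\YY\to0$ and
$\|\xi\|\to0$. Integrating (\ref{final}) up to these times, we get
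$\int_s^{+\infty}\mathcal N\leq Ce^{-\delta_1s}$. It follows that
\[
\|\xi(s)\|^2\leq\int_s^{+\infty}2\|\xi\|\,\|\dot U\|
\leq\int_s^{+\infty}\mathcal N\leq Ce^{-\delta_1s}.
\]
Going back to (\ref{Ysize}), we conclude that
\begin{equation}\label{decay}
\mathcal N(s)\leq Ce^{-\delta_1s}.
\end{equation}

By Proposition~\ref{radon}, $\|\xi\|=\|u(t)-\tau^{-3/2}\Psi(\cdot/\tau)\ee\|$.
The function $\Psi$ is H\"older continuous of order $1/2$ and has compact
support. So replacing $\tau$ by $t$ changes this norm by $O(t^{-1/2})$, and
statement~(1) follows.

Next let $\EE:=\tau^2E$. Since $E'=-b(E-\lambda)$, we have
\begin{equation}\label{energy}
\dot\EE=(2-\beta)\EE+\beta\Lambda .
\end{equation}
From (\ref{Gamma}), (\ref{decay}) and $\|DU\|\leq\|U_y\|\leq\EE^{1/2}$ we obtain
\[
|\Gamma|\leq Ce^{-\delta_1s/2}\left(1+\EE^{1/2}\right).
\]
As $\beta\geq2$, (\ref{energy}) gives $\dot\EE\leq C+Ce^{-\delta_1s/2}\EE$, and
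hence $\EE\leq Cs$. Thus $\Gamma$ decays exponentially in $s$, which is
statement~(2).

Finally, (\ref{energy}) becomes $\dot\EE=(2-\mu)\EE+\mu\Lambda_*+O(e^{-cs})$.
Since $\Lambda_*=15/4$ for $\mu=2$ and $\Lambda_*=27/4$ for $\mu=4$, integration
yields statement~(3).\qed

\subsection{Proof of Theorem~\ref{thm:nd}}

\paragraph{\textmd{\emph{Necessity}}}
The solution is supported in a ball of radius $O(t)$. By the Cauchy--Schwarz
inequality, convergence to the scaling solution implies
$t^{-3/2}z(t)\to\ee\int\Psi\neq0$. This gives (\ref{hp:nd}).

\paragraph{\textmd{\emph{Sufficient conditions}}}
Assume that $u_1=0$ and $z(1)\neq0$, and let $\psi:=z(1)\cdot z$. Then
$\psi'(1)=0$ and $v_t(1)=0$, so $I_\psi(1)=|z(1)|^4>0$. Now (\ref{hp:nd})
follows from Lemma~\ref{lem:I}.

Assume instead that $z(1)$ and $z'(1)$ are linearly independent. Then two
components $\psi_1$, $\psi_2$ of $z$ are independent solutions of (\ref{ode}).
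The functions $w_i:=B^{1/2}\psi_i$ solve
\[
w''=\left(\lambda+\tfrac12b'+\tfrac14b^2\right)w,
\]
and the coefficient is bounded because $|\lambda|\leq E(1)$. If (\ref{hp:nd})
failed, the $w_i$ would belong to $L^2(1,+\infty)$. So would the $w_i''$, and
hence the $w_i'$. Their Wronskian would then be integrable, although it is a
nonzero constant.

\paragraph{\textmd{\emph{Openness}}}
By Lemma~\ref{lem:I}, condition (\ref{hp:nd}) holds if and only if
$I_{h\cdot z}(t_0)>0$ for some $h\in H$ and some $t_0\geq1$. For fixed $h$ and
$t_0$, this number depends continuously on admissible data supported in a fixed
ball. The set of nondegenerate data is therefore a union of open sets.\qed

\end{document}
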